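\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf #1}}
\newcommand{\proofend}{\unskip\nobreak\hfill$\Box$\par\smallskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbf{P}}
\DeclareMathOperator{\herdisc}{herdisc}
\DeclareMathOperator{\vollb}{vollb}
\DeclareMathOperator{\freq}{freq}
\DeclareMathOperator{\vol}{vol}

\title{A Dirichlet eigenvalue approximates\\
hereditary discrepancy in every norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hereditary discrepancy of a system of polynomially many sets on $n$
points can be efficiently approximated within a factor of
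$O((\log n)^{3/2})$. For larger set systems, and for vectors in a general
$d$-dimensional normed space, Dadush, Nikolov, Talwar, and
Tomczak-Jaegermann obtained the factor $O((\log d)^{5/2})$ in 2018.
We prove that in every norm, hereditary discrepancy agrees up to
$O((\log d)^{3/2})$ with the fundamental frequency of the unit ball for a
suitable elliptic operator, and that the exponent $3/2$ is exact. This gives
a randomized polynomial-time $O((\log d)^{3/2})$-approximation for all norms
and all set systems. We also prove that a union of $t$ set systems of
hereditary discrepancy at most $D$ has hereditary discrepancy
$O(\sqrt t\,D\log n)$, which removes the number of sets from the known
answers to a question of S\'os. Both results rest on a new dimension-free
lower bound for the Gaussian measure of a convex body in terms of its
coordinate sections. The first one also uses the balancing theorem of Guo,
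Fang, and Lu.
\end{abstract}

\section{Introduction}

Let $A=(a_1,\ldots,a_n)$ be a sequence of vectors spanning $\R^d$, $d\ge1$,
and let $\|\cdot\|$ be a norm on $\R^d$ with unit ball $B$.
The \emph{hereditary discrepancy} of $A$ is
\[
\herdisc(A):=\max_{S\subseteq[n]}\ \min_{\chi\in\{-1,+1\}^S}
\Bigl\|\sum_{j\in S}\chi_ja_j\Bigr\|.
\]
Vectors that do not span their ambient space are considered in their span,
so $d$ always denotes the rank. For a system $\FF$ of $m$ subsets of $[n]$,
we obtain $\herdisc(\FF)$ by taking the columns of the incidence matrix with
the maximum norm. In this case $d\le\min(m,n)$.

One would like to replace this quantity by a more tractable one that is
always close to it. The first candidate was the determinant lower bound of
Lov\'asz, Spencer, and Vesztergombi \cite{LSV}. Matou\v{s}ek \cite{Mat}
showed that for set systems it errs by a factor of at most
$O(\log(mn)\sqrt{\log n})$. Jiang and Reis \cite{JR} lowered this to
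$O(\sqrt{\log m\log n})$, which is optimal for almost the whole range of $m$
by the examples of Li and Nikolov \cite{LN}. The dependence on $m$
disappears if determinants are replaced by volumes. Put
\[
K_S:=\Bigl\{x\in\R^S:\Bigl\|\sum_{j\in S}x_ja_j\Bigr\|\le1\Bigr\},
\qquad
\vollb(A):=\max_{\emptyset\ne S\subseteq[n]}\vol(K_S)^{-1/|S|},
\]
where the volume is $|S|$-dimensional and an infinite volume contributes
$0$. The first inequality below goes back to \cite{LSV} and Banaszczyk
\cite{Ban93}.

\begin{theorem}[Dadush, Nikolov, Talwar, and Tomczak-Jaegermann
\cite{DNTT}]\label{t:vol}
In every norm,
\[
\vollb(A)\le\herdisc(A)\le O(\log 2d)\cdot\vollb(A).
\]
\end{theorem}

Both of these lower bounds are maxima over exponentially many subsets, and
the known approximation algorithms go through convex programs instead.
For the maximum norm on $\R^m$, the $\gamma_2$ factorization norm
approximates $\herdisc$ within $O(\log(2d)\sqrt{\log 2m})$ \cite{NT,MNT}.
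For a general norm, a program that optimizes Banaszczyk's Gaussian bound
\cite{Ban98} achieves $O((\log2d)^{5/2})$ \cite{DNTT}. To our knowledge
these are the best published factors. Thus the exponent $3/2$ has been
available for systems of polynomially many sets, and only $5/2$ in general.

We obtain the exponent $3/2$ in general, using a different quantity.
For a positive semidefinite $d\times d$ matrix $\Gamma$, let
\[
\lambda(\Gamma):=\inf\Bigl\{\int\langle\Gamma\nabla f,\nabla f\rangle:
\ f\in C_c^\infty(\mathrm{int}\,B),\ \int f^2=1\Bigr\}.
\]
If $\Gamma$ is positive definite, this is the first Dirichlet eigenvalue of
$-\mathrm{div}(\Gamma\nabla)$ on $B$. Let $\Delta$ be the simplex of
probability vectors in $\R^n$. We define the \emph{frequency} of $A$ by
\[
\freq(A):=\max_{p\in\Delta}\sqrt{\lambda(\Gamma_p)},
\qquad\mbox{where }\Gamma_p:=\sum_{j=1}^np_ja_ja_j^T.
\]
It does not depend on the choice of coordinates in $\R^d$. Being an infimum
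of linear functions, $\lambda(\Gamma_p)$ is concave in $p$, so $\freq(A)^2$
is the value of a convex program.

\begin{theorem}\label{t:main}
In every norm,
\[
\tfrac16\herdisc(A)\le\freq(A)\le O\bigl((\log2d)^{3/2}\bigr)\cdot\vollb(A).
\]
In particular, $\freq(A)\le O((\log2d)^{3/2})\cdot\herdisc(A)$.
\end{theorem}

Both ends are attained up to constant factors. A single unit vector has
hereditary discrepancy $1$ and frequency $\pi/2$. The initial intervals of
$[n]$ have hereditary discrepancy $1$ and frequency of order
$(\log n)^{3/2}$; see Section~\ref{s:ex}.

Although the frequency is defined through a partial differential operator
in high dimension, the convex program can be solved efficiently.

\begin{theorem}\label{t:alg}
There is a randomized algorithm that, given $A$ and an oracle evaluating the
norm, uses a number of oracle calls and arithmetic operations polynomial in
$n$ and, with probability at least $2/3$, returns a number $D$ with
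\[
\herdisc(A)\le D\le O\bigl((\log2d)^{3/2}\bigr)\cdot\herdisc(A).
\]
\end{theorem}

This saves a full logarithmic factor over \cite{DNTT}. For set systems it
matches \cite{MNT} when $m$ is polynomial in $d$, and improves on it
whenever $m$ is superpolynomial. The algorithm estimates the value only; it
does not produce colorings.

Our second topic is a question of S\'os (see \cite{LSV}): how much can
hereditary discrepancy grow when set systems are united? For a union of $t$
systems with $m$ sets in total, Matou\v{s}ek \cite{Mat} bounded the growth by
the factor $O(\sqrt t\log(mn)\sqrt{\log n})$, and Jiang and Reis \cite{JR} by
$O(\sqrt{t\log m\log n})$. For exponentially many sets these factors are
polynomial in $n$. We show that $m$ plays no role.

\begin{theorem}\label{t:union}
For arbitrary set systems $\FF_1,\ldots,\FF_t$ on $[n]$,
\[
\herdisc(\FF_1\cup\cdots\cup\FF_t)\le O(\log2n)\cdot
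\Bigl(\sum_{i=1}^t\herdisc(\FF_i)^2\Bigr)^{1/2}.
\]
The same holds, with $\log 2d$ in place of $\log 2n$, for the maximum of $t$
arbitrary norms.
\end{theorem}

The logarithm is necessary already for $t=2$, by P\'alv\"olgyi's construction
(\cite{Pal}; see \cite{Mat}). The rows of a Hadamard matrix show that the
growth $\sqrt t$ is necessary as well.

Theorems~\ref{t:main} and~\ref{t:union} are derived from the following
inequality, whose proof is the main part of the paper.

\begin{theorem}\label{t:small}
There is an absolute constant $C_0$ such that for every $A$, every norm, and
all $p_1,\ldots,p_n\ge0$,
\[
\Prob\Bigl[\Bigl\|\sum_{j=1}^n\sqrt{p_j}\,g_ja_j\Bigr\|\le1\Bigr]\ge
\exp\Bigl(-C_0\vollb(A)^2\sum_{j=1}^np_j\Bigr),
\]
where the $g_j$ are independent standard Gaussian variables.
\end{theorem}

The coefficient $C_0\vollb(A)^2$ has the right order for every $A$; see
(\ref{e:conv}) below. The case where all $p_j$ equal $\vollb(A)^{-2}$ was
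proved by Reis and Rothvoss \cite{RR}, following a version for subspaces in
\cite{DNTT}. There the probability is $e^{-O(n)}$. We need much smaller
$p_j$, for which the exponent no longer involves the dimension.
Theorem~\ref{t:small} serves for convex bodies the purpose that the
Binet--Cauchy formula serves for matrices in \cite{Mat}.

\heading{The theorem of Guo, Fang, and Lu. } Our colorings come from the
result with which these authors settled the Koml\'os conjecture; see
\cite{KL} for a simplified approach. We need it only for smooth densities.

\begin{theorem}[{\cite[Corollary~2.3]{GFL}}]\label{t:gfl}
Let $U\subset\R^d$ be open, bounded, convex, and symmetric, and let
$|\cdot|_*$ be a Euclidean norm on $\R^d$. Suppose that a probability density
$\rho\in C_c^\infty(U)$ satisfies $\int|\partial_u\rho|\le|u|_*$ for all
$u\in\R^d$. Then every finite sequence of vectors $v_j$ with
$|v_j|_*\le\frac13$ has a signed sum in $U$.
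\end{theorem}

The first inequality of Theorem~\ref{t:main} is a short deduction from this,
and its idea is not ours. Dirichlet eigenfunctions were used for balancing by
Smirnov and Vershynin \cite{SV} and in \cite{GFL}, and Akbas and Sra
\cite{AS} maximize an eigenvalue over weight matrices. The new part is the
converse: this method comes within $O((\log 2d)^{3/2})$ of the truth on every
instance. A related upper bound on eigenvalues is the reverse Faber--Krahn
inequality of Colbrook and Stepaniants \cite{CS}, where the position of the
body may be chosen. Here it is dictated by the vectors.

\heading{Conventions. } The letter $C$ stands for absolute constants whose
value may change. We use three facts about a centered Gaussian vector $Z$.
Let $Q,Q'$ be symmetric convex sets.
\begin{itemize}
\item \emph{Anderson's inequality} \cite{And}:
$\Prob[Z\in Q+x]\le\Prob[Z\in Q]$ for all $x$. Consequently, enlarging the
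covariance of $Z$ cannot increase $\Prob[Z\in Q]$.
\item \emph{The correlation inequality} of Royen \cite{Roy}:
$\Prob[Z\in Q\cap Q']\ge\Prob[Z\in Q]\,\Prob[Z\in Q']$.
\item \emph{Isoperimetry} (see \cite{LT}): if $Z$ is standard and
$\Prob[Z\in Q]\ge e^{-a}$, then with probability at least $\frac12$ the
Euclidean distance of $Z$ from $Q$ is at most $\sqrt{2a}$.
\end{itemize}

\section{A probabilistic formulation of the frequency}

The eigenvalue is the rate at which Brownian motion escapes from $B$. This is
classical, but the algorithm needs explicit error terms.

\begin{lemma}\label{l:bm}
Let $\Gamma$ be positive definite, let $\lambda:=\lambda(\Gamma)$, and let
$W$ be the Brownian motion in $\R^d$ that starts at $0$ and has covariance
$t\Gamma$ at time $t$. Then for all $T\ge1$,
\[
e^{-\lambda T/2}\le\Prob\Bigl[\sup_{t\le T}\|W_t\|<1\Bigr]\le
\Bigl(\frac{\vol B}{\sqrt{\det\Gamma}}\Bigr)^{1/2}e^{-\lambda(T-1)/2}.
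\]
\end{lemma}

\heading{Proof. } Let $P_t$ be the semigroup of the motion killed on leaving
$\mathrm{int}\,B$. It is self-adjoint on $L^2(B)$, has norm
$e^{-\lambda t/2}$, and has a positive eigenfunction $\varphi$ with that
eigenvalue. The probability in question is $q:=(P_T1)(0)$.

Anderson's inequality, applied to the Gaussian path, gives $P_T1\le q$
everywhere. Hence
$e^{-\lambda T/2}\int\varphi=\int\varphi\,P_T1\le q\int\varphi$, which is the
lower bound.

The density $\psi$ of $W_1$ is at most $(\det\Gamma)^{-1/2}$, and so
$\int\psi^2\le(\det\Gamma)^{-1/2}$. By the Markov property,
$q\le\int_B\psi\,P_{T-1}1$. The upper bound now follows from the
Cauchy--Schwarz inequality.
\proofend

\section{Proof of Theorem~\ref{t:main}}

\heading{The first inequality. } Fix $\Lambda>\freq(A)^2$. To each
$f\in C_c^\infty(\mathrm{int}\,B)$ with $\int f^2=1$ we assign the point of
$\R^n$ with coordinates $\int(\partial_{a_j}f)^2$. The convex hull of these
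points meets $(-\infty,\Lambda)^n$. Otherwise, a separating hyperplane would
give $p\in\Delta$ with $\lambda(\Gamma_p)\ge\Lambda$. So there are finitely
many such functions $f_i$ and convex coefficients $\theta_i$ for which the
Euclidean norm
\[
|u|_*:=2\Bigl(\sum_i\theta_i\int(\partial_uf_i)^2\Bigr)^{1/2}
\]
satisfies $|a_j|_*\le2\sqrt\Lambda$ for all $j$. For the density
$\rho:=\sum_i\theta_if_i^2$, the Cauchy--Schwarz inequality gives
\[
\int|\partial_u\rho|\le2\sum_i\theta_i\int|f_i\,\partial_uf_i|\le|u|_*.
\]
Theorem~\ref{t:gfl} applies to every subsequence of the vectors
$a_j/(6\sqrt\Lambda)$, and thus $\herdisc(A)\le6\sqrt\Lambda$.

\heading{The second inequality. } Here we assume Theorem~\ref{t:small}, which
is proved in the next section. We scale $A$ so that $C_0\vollb(A)^2=1$, and
we put $L:=\lceil\log_22d\rceil$. The goal is $\lambda(\Gamma_p)=O(L^3)$ for
every $p\in\Delta$. Averaging $p$ with the uniform vector decreases
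$\lambda(\Gamma_p)$ by a factor of at most $2$, so we may assume that
$\Gamma_p$ is positive definite.

Let $W$ be the corresponding Brownian motion, and let
$k(s):=-\ln\Prob[\|W_s\|\le1]$. We have
\begin{equation}\label{e:k}
k(s)\le\min\bigl(s,\sqrt{ds}\,\bigr)\qquad\mbox{for all }s>0.
\end{equation}
Indeed, $k(s)\le s$ is Theorem~\ref{t:small}. For $s\ge d$, put
$\delta:=\sqrt{d/s}$. A centered Gaussian density is no smaller at $\delta x$
than at $x$, so
\[
\Prob[W_s\in B]=\Prob[W_d\in\delta B]\ge\delta^d\,\Prob[W_d\in B].
\]
Hence $k(s)\le d(1+\ln(1/\delta))\le d/\delta=\sqrt{ds}$.

We now confine $W$ to $B$ one time scale at a time, as in the usual small
ball estimates for the Brownian sheet. Set $\eps:=1/(10L)$,
$h:=\eps^2/16$, and $T:=2^Jh$, where $J$ is a large integer. L\'evy's
midpoint construction on $[0,T]$ gives
\[
W_t=\frac tT\,W_T+\sum_{\ell=1}^J\ \sum_{|I|=2^\ell h}\tau_I(t)Z_I+Y_t.
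\]
Here $I$ runs over the dyadic subintervals of $[0,T]$ of the given length,
$\tau_I$ is the tent function of height $1$ supported on $I$, and $Z_I$ is
distributed as $W_{|I|/4}$. The process $Y$ consists of $T/h$ Brownian bridges
on intervals of length $h$. The vector $W_T$, the $Z_I$, and the bridges are
mutually independent.

Let $\eps_\ell:=\eps$ for $\ell\le L$, and
$\eps_\ell:=\eps2^{-(\ell-L)/4}$ for $\ell>L$. We impose the following
conditions, and call the negative logarithm of the probability of a
condition its \emph{cost}.
\begin{itemize}
\item $\|W_T\|\le\eps$. By (\ref{e:k}), the cost is at most
$\sqrt{dT}/\eps$.
\item $\|Z_I\|\le\eps_\ell$ for all $I$ of length $2^\ell h$. The cost is
$\frac{T}{2^\ell h}\,k\bigl(2^\ell h/(4\eps_\ell^2)\bigr)$. For $\ell\le L$,
the first bound in (\ref{e:k}) shows that this is at most $T/(4\eps^2)$. For
$\ell>L$, the second bound and $d\le2^L$ show that it is at most
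\[
\frac{2T\sqrt d\,2^{-\ell/2}}{\eps\,\eps_\ell}\le
\frac{2T}{\eps^2}\,2^{-(\ell-L)/4}.
\]
\item $\|Y_t\|\le\eps$ for all $t$. A single bridge has the law of
$W_t-(t/h)W_h$. By L\'evy's maximal inequality, it violates the condition
with probability at most
\[
\Prob\Bigl[\sup_{t\le h}\|W_t\|>\tfrac\eps2\Bigr]\le
2\,\Prob\bigl[\|W_h\|>\tfrac\eps2\bigr]\le2k(4h/\eps^2)\le\tfrac12.
\]
So the cost for all bridges is at most $T/h=16T/\eps^2$.
\end{itemize}
The tents of one level have disjoint interiors. Therefore, the conditions
together imply
\[
\sup_{t\le T}\|W_t\|\le2\eps+\sum_{\ell\ge1}\eps_\ell\le(L+8)\eps<1.
\]
By independence the costs add up, and their total is
$O(TL/\eps^2)+\sqrt{dT}/\eps$. Comparing this with the upper bound in
Lemma~\ref{l:bm} and letting $J\to\infty$, we get
$\lambda(\Gamma_p)=O(L/\eps^2)=O(L^3)$.
\proofend

\section{Proofs of Theorems~\ref{t:small} and~\ref{t:union}}

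Let us call a symmetric convex body $K\subset\R^n$ \emph{thick} if
$\vol(K\cap\R^S)\ge1$ for all nonempty $S\subseteq[n]$. Coordinate sections
and Cartesian products of thick bodies are thick. Let $G_S$ be a standard
Gaussian vector in $\R^S$, and put
\[
\kappa(S,R):=-\ln\Prob[G_S\in RK],\qquad\kappa(\emptyset,R):=0.
\]
We aim at $\kappa([n],R)=O(n/R^2)$ for thick $K$ and large $R$. The plan is
to discard half of the coordinates and double the variance of the others,
which preserves $n/R^2$, and to repeat this until $R$ is a constant. There
are about $\log R$ steps, so we cannot afford to lose a constant factor in
each of them. The relative loss will be a small negative power of the
current $R$.

We use three published results. Let $N(P,Q)$ be the least number of
translates of $Q$ that cover $P$.
\begin{enumerate}
\item[(a)] \emph{Regular $M$-ellipsoids} (Pisier \cite{Pis}, with exponent
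$3/2$). For every symmetric convex body $K\subset\R^n$ there is a centered
ellipsoid $\EE$ such that $N(K,t\EE)$ and $N(\EE,tK)$ are both at most
$\exp(Cn/t^{3/2})$ for all $t\ge1$.
\item[(b)] \emph{The Kadison--Singer partition} (Marcus, Spielman, and
Srivastava \cite[Corollary~1.5]{MSS}). If $\sum_jv_jv_j^T\preceq I$ and
$\|v_j\|_2^2\le\delta$ for all $j$, then the indices can be split into two
parts such that the sum over each part has operator norm at most
$(1/\sqrt2+\sqrt\delta)^2$. (The case of equality, stated in \cite{MSS},
implies the general one by adding short vectors.)
\item[(c)] \emph{Constant $R$} (Reis and Rothvoss \cite[Theorem~7]{RR}).
If $K$ is thick, then $\kappa(S,1)\le C|S|$.
\end{enumerate}

The first lemma says that outside a small subspace, the desired estimate
holds with an exponent better than $2$. We write $\Pi_F$ for the orthogonal
projection onto a subspace $F$, and $\Pi_\perp$ for the one onto $F^\perp$.

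\begin{lemma}\label{l:sub}
There is a constant $C_1$ with the following property. If $K\subset\R^n$ is
thick and $0<\eta<1$, then there is a subspace $F$ with $\dim F<\eta n$ such
that
\[
\Prob\bigl[\Pi_\perp G_{[n]}\in t\eta^{-2}K\bigr]\ge
\exp\bigl(-C_1(1+nt^{-5/2})\bigr)\qquad\mbox{for all }t\ge C_1.
\]
\end{lemma}

\heading{Proof. } Let $\EE=\{x:x^TMx\le1\}$ be the ellipsoid from (a), and let
$\mu_1\ge\cdots\ge\mu_n>0$ be the eigenvalues of $M$. Put
$s:=\lceil\eta n\rceil$ and $b:=(n/s)^{2/3}$. By (a), $K$ is covered by
$e^{Cs}$ translates of $b\EE$. For $|S|=s$, each translate meets $\R^S$ in a
set of volume at most $\vol(b\EE\cap\R^S)$. So thickness gives
\[
1\le\vol(K\cap\R^S)\le(Cb/\sqrt s)^s(\det M_S)^{-1/2},
\]
where $M_S$ is the principal submatrix. The sum of the principal minors of
order $s$ is the $s$th elementary symmetric function of the eigenvalues.
Hence
\[
\mu_s^s\le\sum_{|S|=s}\det M_S\le
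\Bigl(\frac{en}s\Bigr)^s\Bigl(\frac{Cb^2}s\Bigr)^s,
\]
and $n\mu_s\le C(n/s)^{10/3}\le C_2^2\eta^{-4}$ for a constant $C_2$.

Let $F$ be spanned by the eigenvectors belonging to
$\mu_1,\ldots,\mu_{s-1}$. Then $\Pi_\perp\preceq\mu_sM^{-1}$. If $Z$ is a
centered Gaussian vector with covariance $M^{-1}/n$, then Anderson's
inequality yields
\[
\Prob\bigl[\Pi_\perp G_{[n]}\in t\eta^{-2}K\bigr]\ge\Prob[Z\in(t/C_2)K].
\]
It thus suffices to show that for all $u$ exceeding a suitable constant,
\begin{equation}\label{e:Z}
\Prob[Z\in2uK]\ge\exp\bigl(-C(1+nu^{-5/2})\bigr).
\end{equation}

We use one round of the argument by which Kuelbs and Li \cite{KuL} pass from
covering numbers to small ball probabilities. The mean of $Z^TMZ$ is $1$, so
$\Prob[Z\in2\EE]\ge\frac34$. Covering $2\EE$ by translates of $uK$ and using
Anderson's inequality, we get $\Prob[Z\in uK]\ge e^{-a}$ with
$a:=1+Cnu^{-3/2}$. Isoperimetry then gives
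\[
\Prob[Z\in uK+r\EE]\ge\tfrac12,\qquad\mbox{where }r:=\sqrt{2a/n}.
\]
Since $r$ is bounded by a constant, we may assume $u\ge r$. By (a), the set
$uK+r\EE$ is covered by $\exp(Cn(r/u)^{3/2})$ translates of $2uK$, and
\[
n(r/u)^{3/2}\le C\bigl((nu^{-6})^{1/4}+nu^{-21/8}\bigr)\le C(1+nu^{-5/2}).
\]
Another application of Anderson's inequality proves (\ref{e:Z}).
\proofend

The next lemma is the halving step. Halving by means of (b) is familiar from
spectral sparsification. We apply it only within the subspace $F$.

\begin{lemma}\label{l:half}
There is a constant $R_*\ge16^{90}$ with the following property. Let $K$ be
thick, let $S\ne\emptyset$ and $R\ge R_*$, and put $\eps:=R^{-1/90}$ and
$R':=(1-4\eps)R/\sqrt2$. Then there is $S'\subseteq S$ with
$|S'|\le(1+\eps)|S|/2$ and
\[
\kappa(S,R)\le\kappa(S',R')+C\bigl(1+\eps|S|/R^2\bigr).
\]
\end{lemma}

\heading{Proof. } We work in $\R^S$, with $K\cap\R^S$ in place of $K$, and
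write $G:=G_S$. Let $F$ be given by Lemma~\ref{l:sub} for
$\eta:=(\eps/6)^4$. We take $t:=\eps R\eta^2=6^{-8}R^{9/10}$, which exceeds
$C_1$ if $R_*$ is large. Since $R^{-1/4}\le\eps$, we obtain
\begin{equation}\label{e:theta}
\theta:=\Prob[\Pi_\perp G\in\eps RK]\ge
\exp\bigl(-C(1+|S|R^{-9/4})\bigr)\ge
\exp\bigl(-C(1+\eps|S|/R^2)\bigr).
\end{equation}

Let $v_j:=\Pi_Fe_j$ for $j\in S$, so that $\sum_jv_jv_j^T=\Pi_F$ and
$\sum_j\|v_j\|_2^2=\dim F$. Put $\delta:=(\eps/6)^2$ and
$H:=\{j\in S:\|v_j\|_2^2>\delta\}$. Then
$|H|\le\eta|S|/\delta\le\eps|S|$. We split $S\setminus H$ into two parts
according to (b), and we obtain $S'$ from $S$ by deleting the larger part.
Thus $|S'|\le(|S|+|H|)/2\le(1+\eps)|S|/2$. As
$(1/\sqrt2+\eps/6)^2\le(1+\eps)/2$, we also have
\begin{equation}\label{e:cov}
\sum_{j\in S'}v_jv_j^T\succeq\frac{1-\eps}2\,\Pi_F.
\end{equation}

Let $G':=G_{S'}$. The covariance of $\Pi_\perp G'$ is at most that of
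$\Pi_\perp G$, so $\Prob[\Pi_\perp G'\in\eps RK]\ge\theta$. By the
correlation inequality, the events $G'\in R'K$ and $\Pi_\perp G'\in\eps RK$
occur together with probability at least $\theta e^{-\kappa(S',R')}$.
When they do, $\Pi_FG'\in(R'+\eps R)K$.

The covariance of $\Pi_FG'$ is the left-hand side of (\ref{e:cov}). Moreover,
\[
\sqrt{\frac2{1-\eps}}\,(R'+\eps R)\le\frac{1-2\eps}{\sqrt{1-\eps}}\,R
\le(1-\eps)R.
\]
Hence Anderson's inequality gives
\[
\Prob[\Pi_FG\in(1-\eps)RK]\ge\theta e^{-\kappa(S',R')}.
\]
Finally, $\Pi_FG$ and $\Pi_\perp G$ are independent, and so
$\Prob[G\in RK]\ge\theta^2e^{-\kappa(S',R')}$. The lemma follows from
(\ref{e:theta}).
\proofend

\heading{Proof of Theorem~\ref{t:small}. } First let $K\subset\R^n$ be thick
and let $R\ge R_*$. Starting from $(S_0,R_0):=([n],R)$, we apply
Lemma~\ref{l:half} as long as $R_i\ge R_*$ and $S_i\ne\emptyset$. In each
step $\eps_i=R_i^{-1/90}\le\frac1{16}$, and so
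$R_i/2\le R_{i+1}\le R_i/\sqrt2$. Consequently, there are $O(\log R)$ steps,
the $\eps_i$ increase at least geometrically, and $\sum_i\eps_i=O(1)$.
In a step, the ratio $|S_i|/R_i^2$ is multiplied by at most
$(1+\eps_i)(1-4\eps_i)^{-2}$, so it remains $O(n/R^2)$ throughout.

For the last pair $(S_r,R_r)$, either $S_r=\emptyset$ or $1\le R_r<R_*$.
By (c), in both cases
\[
\kappa(S_r,R_r)\le C|S_r|\le CR_*^2\,|S_r|/R_r^2=O(n/R^2).
\]
Summing the errors of all steps gives $\kappa([n],R)\le C(n/R^2+\ln R)$.
We apply this bound to the thick body $K^N\subset\R^{nN}$, divide by $N$, and
let $N\to\infty$. This removes the logarithm:
\begin{equation}\label{e:thick}
\kappa([n],R)\le Cn/R^2\qquad\mbox{for all thick $K$ and all }R\ge R_*.
\end{equation}

Now let $A$ and $p\ne0$ be as in the theorem. By scaling we may assume
$\vollb(A)=\frac12$. By Anderson's inequality we may increase the $p_j$
slightly and assume that they are rational. Choose $R\ge R_*$ such that all
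the numbers $R^2p_j$ are integers. Let $A'$ be the matrix whose columns are
the $a_j$, with $a_j$ repeated $R^2p_j$ times. It has $n':=R^2\sum_jp_j$
columns.

Every coordinate section of $\{x\in\R^{n'}:\|A'x\|\le1\}$ has volume at least
$2$; the volume is infinite if the section involves two copies of one vector.
So the intersection of this set with a sufficiently large cube is thick, and
(\ref{e:thick}) gives
\[
\Prob\bigl[\|A'G_{[n']}\|\le R\bigr]\ge\exp\Bigl(-C\sum_jp_j\Bigr).
\]
The vector $A'G_{[n']}/R$ has the same distribution as
$\sum_j\sqrt{p_j}\,g_ja_j$, and the theorem is proved.
\proofend

\heading{Proof of Theorem~\ref{t:union}. } We first record the converse of
Theorem~\ref{t:small}:
\begin{equation}\label{e:conv}
\mbox{if }\ \Prob\Bigl[\Bigl\|\sum_j\sqrt{p_j}\,g_ja_j\Bigr\|\le1\Bigr]\ge
e^{-D^2\sum_jp_j}\ \mbox{ for all $p$, then }\ \vollb(A)\le2D.
\end{equation}
To see this, take $p_j:=D^{-2}$ for $j\in S$ and $p_j:=0$ otherwise. Bounding
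the Gaussian density by its maximum gives
$e^{-|S|}\le(D/\sqrt{2\pi})^{|S|}\vol(K_S)$, and $e/\sqrt{2\pi}<2$.

Let the norm be the maximum of $t$ seminorms, and let $D_i$ be the hereditary
discrepancy of $A$ in the $i$th of them. A union of set systems is of this
form. The $i$th seminorm is a norm on a quotient space, where
Theorems~\ref{t:vol} and~\ref{t:small} apply. By the correlation inequality,
the hypothesis of (\ref{e:conv}) holds with $D^2=C_0\sum_iD_i^2$. It remains
to use the upper bound in Theorem~\ref{t:vol}.
\proofend

\section{Proof of Theorem~\ref{t:alg}}

In this section, ``polynomial'' means polynomial in $n$ and in the inverse of
the required accuracy. Recall that $d\le n$.

\heading{Normalization. } We scale $A$ so that $\max_j\|a_j\|=1$; then
$\herdisc(A)\ge1$. We choose coordinates in which $\sum_ja_ja_j^T=I$. Then
$\|a_j\|_2\le1$, and the identity $x=\sum_j\langle x,a_j\rangle a_j$ shows
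that $\|x\|\le\sqrt n\,\|x\|_2$.

Next, we replace the norm by $\max(\|x\|,\|x\|_2/n)$. Every signed sum has
Euclidean length at most $n$, so $\herdisc(A)$ does not change. The new unit
ball $B$ lies between the Euclidean balls of radii $n^{-1/2}$ and $n$.

By Theorem~\ref{t:main}, it is enough to find $\freq(A)^2$ for the new norm
up to a constant factor, and we know that $\freq(A)^2\ge\frac1{36}$. Let
$u\in\Delta$ be the uniform vector, and put
$\Phi(q):=\lambda(\Gamma_{(q+u)/2})$. The maximum of $\Phi$ on $\Delta$ lies
between $\frac12\freq(A)^2$ and $\freq(A)^2$. So we only have to compute this
maximum with additive error $\frac1{150}$.

All weight vectors $p$ used below belong to $[\frac1{4n},2]^n$. For these,
$\frac1{4n}I\preceq\Gamma_p\preceq2I$. Since $B$ contains a cube of half-side
$(nd)^{-1/2}$, we have $\lambda(\Gamma_p)=O(nd^2)$. If
$\|p-p'\|_\infty\le\delta$, then
$\Gamma_{p'}\preceq(1+4n\delta)\Gamma_p$. Thus $\lambda(\Gamma_p)$ has a
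polynomial Lipschitz constant in this range.

\heading{Evaluating the eigenvalue. } Fix $p$, let
$\lambda:=\lambda(\Gamma_p)$, and let $W$ be the Brownian motion of
Lemma~\ref{l:bm}. For parameters $0<\delta<1$, $h>0$, and $T=Nh\ge1$, let
\[
\pi:=\Prob[W_{ih}\in B\mbox{ for }i=1,\ldots,N].
\]
The lemma gives $\pi\ge e^{-\lambda T/2}$.

For the other direction, subtract from $W$ its piecewise linear interpolation
at the times $ih$. What remains are $N$ bridges, independent of the values
$W_{ih}$. By Doob's inequality for fourth moments, the norm of a single bridge
exceeds $\delta$ somewhere with probability at most $Cn^2d^2h^2/\delta^4$.
We take $h$ so small that $Cn^2d^2Th/\delta^4\le\frac12$. Then
Lemma~\ref{l:bm}, applied to the body $(1+2\delta)B$, gives
\[
\frac\pi2\le\Prob\Bigl[\sup_{t\le T}\|W_t\|<1+2\delta\Bigr]\le
(Cn)^{d}\exp\Bigl(-\frac{\lambda(T-1)}{2(1+2\delta)^2}\Bigr).
\]
Hence, with polynomial $T$, $1/\delta$, and $1/h$, the number
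$-(2/T)\ln\pi$ approximates $\lambda$ to any prescribed inverse polynomial
accuracy. This remains true if $\pi$ is known only within a factor of $2$.

Now $\pi$ is the integral of an explicit Gaussian density over the convex
body $B^N\subset\R^{dN}$. We have a membership oracle for this body. Its
circumradius, the inverse of its inradius, and the oscillation of the
logarithm of the density on it are all polynomial. Such an integral can be
computed within a factor of $2$ in randomized polynomial time, with
exponentially small failure probability, by the algorithm of Lov\'asz and
Vempala \cite{LV}.

\heading{Maximizing over the weights. } We use the standard smoothing device
for optimization without gradients (compare \cite{FKM}). For an inverse
polynomial $\sigma\le\frac1{2n}$, let $\Phi_\sigma(q)$ be the average of
$\Phi$ over the cube $q+[-\sigma,\sigma]^n$. This function is concave. If
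$\sigma$ is small enough, it differs from $\Phi$ on $\Delta$ by at most
$10^{-3}$.

The $j$th partial derivative of $\Phi_\sigma$ is the expected difference
quotient of $\Phi$ along a uniformly random chord of the cube in the direction
$e_j$. So $2n$ approximate evaluations of $\Phi$ give a random estimate of
$\nabla\Phi_\sigma(q)$ of polynomial length, whose bias can be made as small
as any inverse polynomial. Projected stochastic gradient ascent on $\Delta$
therefore finds, in polynomially many steps and with probability at least
$0.9$, a point at which $\Phi_\sigma$ is within $10^{-3}$ of its maximum.
A final evaluation of $\Phi$ at this point gives $\max_\Delta\Phi$ with error
below $\frac1{150}$. We return a suitable constant multiple of the square root
of this value, with the initial scaling undone.
\proofend

\section{The example of intervals}\label{s:ex}

Let $\FF$ consist of the sets $\{1,\ldots,i\}$, $i\in[n]$, and let $A$ be the
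sequence of columns of its incidence matrix, with the maximum norm.
Alternating colorings show that $\herdisc(A)=1$. We prove that
$\freq(A)=\Omega((\log n)^{3/2})$, so that the exponent in
Theorem~\ref{t:main} cannot be lowered.

Let $X(s,t)$ be the Brownian sheet. A theorem of Talagrand \cite{Tal} states
that for a constant $c>0$ and all sufficiently small $\eps$,
\begin{equation}\label{e:tal}
\Prob\Bigl[\sup_{[0,1]^2}|X|\le\eps\Bigr]\le
\exp\bigl(-c\,\eps^{-2}\ln^3(1/\eps)\bigr).
\end{equation}
For uniform $p$, the matrix $\Gamma_p$ has entries $\min(i,i')/n$. Hence the
Brownian motion of Lemma~\ref{l:bm} can be realized as
$W_t=(X(i/n,t))_{i=1}^n$.

Set $T:=\sqrt n$. Let $Y$ be the difference between $X$ and its linear
interpolation in $s$ between the points $i/n$; it is independent of $W$.
On each of the $n$ strips $[\frac{i-1}n,\frac in]\times[0,T]$, the supremum of
$|Y|$ is bounded by a random variable distributed as
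$2\sqrt{T/n}\,\sup_{[0,1]^2}|X|$. The last supremum has Gaussian tails. So for
large $n$, with probability at least $\frac12$ we have $|Y|\le1$ on all the
strips. By the lower bound in Lemma~\ref{l:bm} and the scaling property of
the sheet,
\[
\tfrac12e^{-\lambda(\Gamma_p)T/2}\le
\Prob\Bigl[\sup_{[0,1]\times[0,T]}|X|\le2\Bigr]=
\Prob\Bigl[\sup_{[0,1]^2}|X|\le2/\sqrt T\Bigr].
\]
By (\ref{e:tal}), the right-hand side is $\exp(-\Omega(T\log^3T))$. Thus
$\lambda(\Gamma_p)=\Omega(\log^3n)$, as claimed.

\end{document}
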